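\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\bJ}{\mathbf J}
\newcommand{\qu}{\mathbb Q}
\newcommand{\con}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}[1]{[#1]^{<\omega}}
\newcommand{\IR}{\textup{(IR)}}
\newcommand{\FT}{\textup{(FT)}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title[Tukey types of weakly compact sets without determinacy]
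{Lattices of weakly compact sets without determinacy: bounds in ZFC,
classification under OGA and continuum many Tukey types in $L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es, Plebanek and Rodr\'iguez proved under analytic determinacy that the
lattice $\cK(B_X)$ of weakly compact subsets of the unit ball of a separable
Banach space has one of four Tukey types. We prove in ZFC that any other type
lies strictly above $\cK(\qu)$ and below $\omega^\omega\times\fin{\omega_1}$,
and that its existence implies $\omega_1^{L[z]}=\omega_1$ for some real~$z$.
Under the Open Graph Axiom only the upper end of this interval can occur. This
gives a complete classification into five types, and into seven for the
asymptotic structure $\AK(B_X)$ and for orthogonals of analytic families. Under
$V=L$ there are continuum many types, and every partial order of size at most
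$\con$ embeds into them. The examples have boundedly complete unconditional
bases.
\end{abstract}

\maketitle

\section{Introduction}

Given a Banach space $X$, let $\cK(B_X)$ be the lattice of weakly compact
subsets of its closed unit ball. The main theorem of Avil\'es, Plebanek and
Rodr\'iguez \cite[Theorem~A]{APR} derives from analytic determinacy the
following four-type classification.
\begin{itemize}
\item[\FT] For every separable $X$, the lattice $\cK(B_X)$ is Tukey equivalent
to one of $\{0\}\prec\omega^\omega\prec\cK(\qu)\prec\fin\con$.
\end{itemize}
They asked whether another type can consistently exist
\cite[Problem~8.4]{APR}; see also \cite[Problem~1.6]{Rod}. We study the wider
question of where other types can lie and how many of them there can be. Put
\[
 \Omega:=\omega^\omega\times\fin{\omega_1},
\]
and let \IR{} be the statement that $\omega_1^{L[z]}<\omega_1$ for every real
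$z$. It holds if and only if every uncountable coanalytic set has a perfect
subset \cite[Chapter~25]{Jech}. It follows from analytic determinacy, but has
only the consistency strength of an inaccessible cardinal. Our first result
needs no additional axiom.

\begin{main}\label{A}
Let $X$ be a separable Banach space such that $\cK(B_X)$ is not Tukey equivalent
to any of $\{0\}$, $\omega^\omega$, $\cK(\qu)$, $\fin\con$. Then \IR{} fails and
\[
 \cK(\qu)\prec\cK(B_X)\preceq\Omega .
\]
\end{main}

The upper bound is an equivalent form of \cite[Theorem~4.12]{APR}. The main point
is the lower bound. It shows that, in ZFC, the four types are comparable with
every $\cK(B_X)$ and the first three form an initial segment. Analytic metric
spaces $M$ behave differently: consistently, $\cK(M)$ can lie strictly between
$\omega^\omega$ and $\cK(\qu)$ (Gartside, Medini and Zdomskyy), or be
incomparable with $\cK(\qu)$ (Gartside and Mamatelashvili); see \cite{GM}.

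The next two theorems describe opposite behaviours of the interval in
Theorem~\ref{A}. The first assumes Todorcevic's Open Graph Axiom, whose
consistency requires no large cardinals. It also covers the other two objects
classified under determinacy in \cite{APR}. One of them is $\AK(B_X)$, the family
$\cK(B_X)$ equipped with the relations $K\sub L+\eps B_X$ for $\eps>0$.

\begin{main}[OGA]\label{B}
Let $X$ be a separable Banach space and let $\cI$ be an analytic family of
subsets of $\omega$. Then:
\begin{enumerate}
\item[(i)] $\cK(B_X)$ is Tukey equivalent to $\{0\}$, $\omega^\omega$,
$\cK(\qu)$, $\Omega$ or $\fin\con$;
\item[(ii)] each of $\AK(B_X)$ and $\cI^\perp$ is Tukey equivalent to one of
these five posets, to $\omega$, or to $\fin{\omega_1}$.
\end{enumerate}
If \IR{} fails, then all the listed possibilities occur.
\end{main}

The second uses entangled sets of reals, which are recalled in
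Section~\ref{sec:many}. Carroy, Levine and Notaro \cite{CLN} proved that a
coanalytic one exists if $V=L$.

\begin{main}\label{C}
Let $P$ be a partially ordered set, and suppose that
\begin{enumerate}
\item[(i)] either there is a $\mathbf\Sigma^1_2$ entangled set of reals and
$P=(\mathcal P(\omega),\sub)$,
\item[(ii)] or $V=L$ and $|P|\le\con$.
\end{enumerate}
Then there are Banach spaces $X_p$, $p\in P$, with boundedly complete
unconditional bases, such that
\[
 \cK(B_{X_p})\preceq\cK(B_{X_q})\quad\Longleftrightarrow\quad p\le q .
\]
In particular, there are $\con$ pairwise incomparable types.
\end{main}

There are only $\con$ separable Banach spaces up to isometry, so (ii) is best
possible. By Theorem~\ref{A}, a type that is incomparable with another one lies
strictly between $\cK(\qu)$ and $\Omega$. Concerning the hypothesis needed for
\FT, we obtain the following.

\begin{maincor}\label{D}
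If CH fails, then \FT{} is equivalent to \IR. Moreover, each of the following
statements about the lattices $\cK(B_X)$, $X$ separable, is consistent with
$\omega_1^L=\omega_1$, relative to ZFC:
\begin{enumerate}
\item[(i)] there are exactly four types and CH holds;
\item[(ii)] there are exactly five types;
\item[(iii)] there are $\con$ types and CH holds;
\item[(iv)] there are $\con$ types and $\con$ is arbitrarily large.
\end{enumerate}
The models for \textup{(i)} and \textup{(ii)} can have the same reals. Hence
\FT{} is not provably equivalent to any sentence of second-order arithmetic.
\end{maincor}

The closest earlier example is \cite[Theorem~7.12]{APR}, an unconditional basis
whose relatively weakly compact subsets have type $\fin{\omega_1}$. The weakly
compact sets of the space it spans were not determined there. Our
Theorem~\ref{realization} gives that control: for each ideal $\cJ$ in a certain
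class it produces a space with $\AK(B_X)\sim\cJ$ and $\cK(B_X)\sim\cJ^\omega$.
This also answers Problem~8.5 and the separable case of Problem~8.2 of
\cite{APR}.

Section~\ref{sec:ideals} translates the questions into the language of ideals.
Section~\ref{sec:tame} treats countably separated ideals, and
Section~\ref{sec:class} contains the classification arguments. The spaces are
constructed in Section~\ref{sec:bases}. Theorem~\ref{C} and Corollary~\ref{D} are
proved in Section~\ref{sec:many}, and Section~\ref{sec:problems} lists what
remains open.

\subsection*{Terminology}
Banach spaces are real. A map between directed sets is \emph{Tukey} if preimages
of bounded sets are bounded. We write $P\preceq Q$ if there is a Tukey map
$P\to Q$; the associated equivalence and strict order are $\sim$ and $\prec$.
Families of sets are ordered by inclusion, and products coordinatewise. For a
metrizable space $E$, the family $\cK(E)$ of compact sets carries the Vietoris
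topology; the union of a compact subfamily is compact. We identify $\qu$ with the
set of eventually zero points of $2^\omega$.

Subsets of a countable set are identified with their characteristic functions.
Ideals contain all finite sets and may be improper. The \emph{orthogonal}
$\cA^\perp$ consists of the sets having finite intersection with each member of
$\cA$. The length of a finite sequence $t$ is $|t|$, and $s\sqsubseteq t$ means
that $t$ extends $s$. The set of infinite branches of a tree $R$ is $[R]$. Our
reference for descriptive set theory is \cite{Kec}.

\section{The ideals behind $\cK(B_X)$ and $\AK(B_X)$}\label{sec:ideals}

A directed set of cofinality at most $\kappa$ is Tukey reducible to $\fin\kappa$.
We also use the following known facts:
\begin{gather}
 \cK(E)\preceq\cK(\qu)\quad\text{for every coanalytic subset $E$ of a Polish space},
 \label{fremlin}\\
 \cK(\qu)^\omega\sim\cK(\qu)\preceq\Omega\sim(\fin{\omega_1})^\omega .\label{powers}
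\end{gather}
See \cite[Theorem~15]{Fre} for \eqref{fremlin}, and \cite[Lemma~2.3]{APR} and
\cite[Sections~2 and~3.1]{GM} for \eqref{powers}.

\begin{lem}\label{distinct}
$\cK(\qu)\prec\Omega\preceq\fin\con$, and $\Omega\sim\fin\con$ if and only if CH
holds.
\end{lem}
\begin{proof}
Every uncountable family in $\cK(\qu)$ or in $\omega^\omega$ has an infinite
subfamily that converges in that space and is therefore bounded. Hence
$\fin{\omega_1}\not\preceq\cK(\qu)$. Any family of $\aleph_2$ members of $\Omega$
has an uncountable subfamily with constant second coordinate, so
$\fin{\omega_2}\not\preceq\Omega$ as well. The rest is clear.
\end{proof}

Let $P$ be a directed set. As in \cite[Remark~3.5]{APR}:
\begin{itemize}
\item $P\preceq\AK(B_X)$ if there are $\delta>0$ and $f:P\to\cK(B_X)$ such that
$\{p:f(p)\sub L+\delta B_X\}$ is bounded for every $L\in\cK(B_X)$;
\item $\AK(B_X)\preceq P$ if for every $\eps>0$ there is $f:\cK(B_X)\to P$ such
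that each set $\bigcup\{K:f(K)\le p\}$ lies in $L+\eps B_X$ for some
$L\in\cK(B_X)$.
\end{itemize}
We write $\AK(B_X)\sim P$ when both hold.

\begin{lem}\label{power}
$\cK(B_X)^\omega\sim\cK(B_X)$. If $\AK(B_X)\sim P$, then $\cK(B_X)\sim P^\omega$.
\end{lem}
\begin{proof}
Send $(K_n)$ to the weakly compact set $\{0\}\cup\bigcup_n2^{-n}K_n$. If this set
lies in $L$, then $K_n\sub(2^nL)\cap B_X$ for all $n$, so the map is Tukey. The
second assertion follows because $\AK(B_X)\sim P$ implies
$P\preceq\cK(B_X)\preceq P^\omega$ by \cite[Corollary~3.17(i)]{APR}.
\end{proof}

The next notion lets us treat $\AK(B_X)$ and $\cI^\perp$ together.

\begin{defn}
A \emph{graded ideal} $\bJ$ consists of an ideal $\cJ$ on $\omega$, a decreasing
sequence of ideals $\cJ_k$ and a sequence of analytic ideals $\cI_k$ such that
\[
 \cJ\sub\cJ_k\sub\cI_k^\perp\quad(k<\omega)\qquad\text{and}\qquad
 \cJ=\bigcap_k\cI_k^\perp .
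\]
We write $P\preceq\bJ$ if there are $k$ and $f:P\to\cJ$ such that
$\{p:f(p)\sub c\}$ is bounded for every $c\in\cJ_k$. We write $\bJ\preceq P$ if
for every $k$ there is $f:\cJ\to P$ such that $\bigcup\{b:f(b)\le p\}\in\cJ_k$
for every $p\in P$. If both hold, we write $\bJ\sim P$.
\end{defn}

The ideal $\cJ$ is coanalytic, and $\cJ\preceq P$ implies $\bJ\preceq P$. If
$P\preceq\bJ$ and $Q\preceq\bJ$, then $P\times Q\preceq\bJ$, by taking unions.
For an analytic family $\cI$, we grade $\cJ=\cI^\perp$ by letting $\cJ_k=\cJ$ and
letting $\cI_k$ be the ideal generated by $\cI$. In this case $\bJ\sim P$ just
means $\cI^\perp\sim P$.

The following is a quantitative form of
\cite[Lemma~4.8 and Proposition~4.10]{APR}.

\begin{lem}\label{translate}
For every separable $X$ there is a graded ideal $\bJ$ such that
$\cJ\sim\cK(B_X)$, and such that $\bJ\sim P$ implies $\AK(B_X)\sim P$.
\end{lem}
\begin{proof}
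Let $(x_n)$ be norm dense in $B_X$ and write $x[b]=\{x_n:n\in b\}$. Put $b\in\cJ$
if $x[b]$ is relatively weakly compact, and $b\in\cJ_k$ if
$x[b]\sub L+2^{-k}B_X$ for some $L\in\cK(B_X)$. Let $\cI_k$ be generated by the
infinite sets $a$ such that, for some sequence $(y_m^*)$ in $B_{X^*}$, the limits
\[
 \lim_{n\in a}\lim_m y_m^*(x_n)\qquad\text{and}\qquad\lim_m\lim_{n\in a}y_m^*(x_n)
\]
exist and differ by more than $2^{1-k}$. This ideal is analytic because
$(B_{X^*},w^*)$ is Polish. Grothendieck's double limit criterion gives
$\cJ=\bigcap_k\cI_k^\perp$.

If $x^{**}$ and $y^*$ are weak$^*$ cluster points of $(x_n)_{n\in a}$ and
$(y_m^*)$, the two limits equal $x^{**}(y^*)$ and $\lim_m x^{**}(y_m^*)$. When
$a$ has an infinite subset in $\cJ_k$, we can choose
$x^{**}\in X+2^{-k}B_{X^{**}}$, so the limits differ by at most $2^{1-k}$. Thus
$\cJ_k\sub\cI_k^\perp$.

For nonempty $K\in\cK(B_X)$, take a sequence $(z_i)$ in $K$ all of whose tails
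are norm dense in $K$, and choose $n_i$ with $\|x_{n_i}-z_i\|\le2^{-i}$. Then
$b_K=\{n_i:i<\omega\}\in\cJ$ and $K\sub\overline{x[b_K]}$. Put
$b_\emptyset=\emptyset$. The maps $K\mapsto b_K$ and $b\mapsto\overline{x[b]}^w$
are Tukey. Since the sets $L+2^{-k}B_X$ are closed, composition with these maps
turns the reductions for $\bJ$ into reductions for $\AK(B_X)$.
\end{proof}

\section{Countably separated ideals}\label{sec:tame}

Fix a graded ideal $\bJ$. Families $\cA$ and $\cB$ are \emph{countably separated}
if there are sets $c_m$, $m<\omega$, such that any disjoint $a\in\cA$ and
$b\in\cB$ satisfy $a\sub c_m$ and $b\cap c_m=\emptyset$ for some $m$. We call
$\cB\sub\cJ$ \emph{tame} if $\cI_k$ and $\cB$ are countably separated for
every~$k$.

\begin{pro}\label{tame}
If $\cJ$ is tame, then $\bJ$ is equivalent to $\{0\}$, $\omega$, $\omega^\omega$
or $\cK(\qu)$.
\end{pro}

For our two examples of graded ideals, this is implicit in
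\cite[Sections~4 and~5]{APR}. We give a direct proof, and its lemmas will be used
again. The description of countable separation by compactifications comes from
\cite{AT}.

Let $\cB\sub\cJ$ be tame. Let $M$ be the Stone space of the countable algebra
generated by the finite sets and by separating families for all $k$. It is a
compact metrizable space containing $\omega$ as a dense set of isolated points.
The sets $A_k=\bigcup_{a\in\cI_k}(\overline a\setminus\omega)$ are analytic, so
$E=M\setminus\bigcup_kA_k$ is coanalytic. We have
\begin{equation}\label{compactification}
 \cB\sub\{b\sub\omega:\overline b\sub E\}\sub\cJ .
\end{equation}
Indeed, if $a\in\cI_k$ and $b\in\cB$, then $a\cap b$ is finite, while
$a\setminus b$ and $b$ have disjoint closures. On the other hand, if a set $b$
has infinite intersection with some $a\in\cI_k$, then $\overline b$ meets $A_k$.

We say that $\cB$ is \emph{dominated} if there is an order-preserving map
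$\Phi:\omega^\omega\to\cJ$ such that each $b\in\cB$ lies in some $\Phi(g)$.

\begin{lem}\label{dominated}
Let $\cB$ be tame and let $E$ be as above. If $\cB$ is analytic or $E$ is Polish,
then $\cB$ is dominated.
\end{lem}
\begin{proof}
The map $b\mapsto\overline b$ is Borel, and $\cK(E)$ is Polish when $E$ is. So in
either case there is a continuous $h:\omega^\omega\to\cK(E)$ whose range contains
$\overline b$ for all $b\in\cB$. Put $\Phi(g)=\omega\cap\bigcup_{u\le g}h(u)$ and
apply \eqref{compactification}.
\end{proof}

The next argument goes back to Louveau and Veli\v ckovi\'c \cite{LV}; compare
\cite[Lemma~3.16]{APR}.

\begin{lem}\label{LV}
Suppose $\cB$ is dominated and $\omega^\omega\not\preceq\bJ$. Then for every $k$
there are countably many sets in $\cJ_k$ such that each $b\in\cB$ lies in one of
them.
\end{lem}
\begin{proof}
For $s\in\omega^{<\omega}$ put $c_s=\bigcup\{\Phi(g):s\sqsubseteq g\}$. It
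suffices to show that for every $g$ some $c_{g|n}$ belongs to $\cJ_k$. Suppose
this fails for $g$, and define
\[
 f(\varphi)=\bigcup_n\bigl(c_{g|n}\cap[0,\varphi(n)]\bigr),\qquad\varphi\in\omega^\omega .
\]
The $n$-th term is covered by finitely many sets $\Phi(g')$ with
$g|n\sqsubseteq g'$. The functions $g'$ used for all $n$ together are pointwise
bounded, so $f(\varphi)\in\cJ$. If $f(\varphi)\sub c\in\cJ_k$, then
$\varphi(n)<\min(c_{g|n}\setminus c)$ for all $n$. Hence
$\omega^\omega\preceq\bJ$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tame}]
Take $M$ and $E$ for $\cB=\cJ$, and fix a metric $\rho$ on $M$.

\emph{Case 1. $E$ is Polish.} Lemma~\ref{dominated} gives
$\bJ\preceq\omega^\omega$. If $\bJ\not\sim\omega^\omega$, then
$\bJ\preceq\omega$ by Lemma~\ref{LV}. If moreover $\omega\in\cJ_k$ for all $k$,
then $\bJ\sim\{0\}$. Otherwise the map $n\mapsto[0,n]$ shows that
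$\omega\preceq\bJ$.

\emph{Case 2. $E$ is not Polish.} By \eqref{compactification} and
\eqref{fremlin}, $\cJ\preceq\cK(E)\preceq\cK(\qu)$. For the converse we follow
the proof of Hurewicz's theorem. Fix $k$ such that $A_k$ lies in no
$\sigma$-compact subset of $M\setminus E$. Let $u\mapsto(a(u),p(u))$ map
$\omega^\omega$ continuously onto
$\{(a,p):a\in\cI_k,\ p\in\overline a\setminus\omega\}$. Remove from
$\omega^\omega$ all basic open sets whose image under $p$ lies in a
$\sigma$-compact subset of $M\setminus E$. The remaining closed set $Z$ is
nonempty, and $\overline{p[U]}$ meets $E$ for every nonempty relatively open
$U\sub Z$.

Fix an injection $\#:\omega^{<\omega}\to\omega$ and put $\eta_s=2^{-\#s}$. We
choose nonempty relatively clopen sets $U_s\sub Z$, starting with
$U_\emptyset=Z$. Given $U_s$, pick $q_s\in\overline{p[U_s]}\cap E$. For each
immediate successor $t$ of $s$, pick $u\in U_s$ with $\rho(p(u),q_s)<\eta_t$.
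Then pick $n_t\in a(u)$ with $n_t>\#t$ and $\rho(n_t,q_s)<\eta_t$. Let
$U_t\sub U_s$ be a clopen neighbourhood of $u$ in $Z$, of diameter less than
$\eta_t$, such that $n_t\in a(v)$ and $\rho(p(v),q_s)<\eta_t$ for all $v\in U_t$.

Identify $\omega^{<\omega}$ with $\qu$ by sending $(s_0,\dots,s_{m-1})$ to
$0^{s_0}1\cdots0^{s_{m-1}}1000\cdots$. A set is then relatively compact in $\qu$
exactly when the tree it generates is well-founded. For $L\in\cK(\qu)$ let $R_L$
be this tree, and put $f(L)=\{n_t:\emptyset\ne t\in R_L\}$.

An injective sequence in $R_L$ has a subsequence $(t_j)$ with
$s{}^\frown i_j\sqsubseteq t_j$ for some fixed $s$ and some $i_j\to\infty$. For
this subsequence,
\[
 \rho(n_{t_j},q_s)\le\eta_{t_j}+\eta_{s^\frown i_j}\to0 .
\]
Hence $\overline{f(L)}\sub E$ and $f(L)\in\cJ$.

Given $c\in\cJ_k$, let $R$ be the tree of all $t$ such that $n_s\in c$ whenever
$\emptyset\ne s\sqsubseteq t$. Along an infinite branch of $R$ the sets $U_t$
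would have a common point $u$, and $a(u)\cap c$ would be infinite. So $R$ is
well-founded. Since $f(L)\sub c$ implies $L\sub R$, we get $\cK(\qu)\preceq\bJ$.
\end{proof}

\section{Classification in ZFC and under the Open Graph Axiom}\label{sec:class}

Here we prove the combinatorial result behind Theorems~\ref{A} and~\ref{B}.

\begin{thm}\label{graded}
Let $\bJ$ be a graded ideal that is not equivalent to any of $\{0\}$, $\omega$,
$\omega^\omega$, $\cK(\qu)$, $\fin\con$. Then \IR{} fails, $\cJ$ is not Borel and
$\cJ\preceq\Omega$. If OGA holds, then $\bJ\sim\fin{\omega_1}$ or
$\bJ\sim\Omega$.
\end{thm}

In particular, \IR{} can replace analytic determinacy in all three main theorems
of \cite{APR}.

OGA states that every open graph on a separable metrizable space $V$ is countably
chromatic or has an uncountable clique. It implies $\mathfrak b>\omega_1$
\cite{To89}. By Feng's theorem \cite{Feng}, an open graph on $V$ is countably
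chromatic or has a clique homeomorphic to $2^\omega$, provided that $V$ is
analytic, or that $V$ is coanalytic and \IR{} holds; see also
\cite[Theorem~4.1]{TZ}.

Our starting point is the open graph that Todorcevic attaches to a gap
\cite{To96}. As in \cite[Lemma~4.6]{APR}, unboundedness will come from unions of
two sets. We apply the dichotomy to a graph on pairs that carries a modulus, so
that adjacency survives passing to limits.

\begin{pro}\label{clique}
Suppose that $\cB\sub\cJ$ is not tame.
\begin{enumerate}
\item[(i)] If $\cB$ is analytic, or if $\cB$ is coanalytic and \IR{} holds, then
$\fin\con\preceq\bJ$.
\item[(ii)] If OGA holds, then $\fin{\omega_1}\preceq\bJ$.
\end{enumerate}
\end{pro}
\begin{proof}
Fix $k$ such that $\cI_k$ and $\cB$ are not countably separated, and a continuous
surjection $h:\omega^\omega\to\cI_k$. Let
\[
 W=\{(u,b)\in\omega^\omega\times\cB:h(u)\cap b=\emptyset\}.
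\]
For $v=(u,b)\in W$ write $a_v=h(u)$ and $b_v=b$. Then:
\begin{itemize}
\item[$(*)$] every colouring of $W$ with countably many colours gives the same
colour to some $v,v'$ with $a_v\cap b_{v'}\ne\emptyset$.
\end{itemize}
Otherwise the unions of the sets $a_v$ over the colour classes would separate
$\cI_k$ and $\cB$. For $\xi=(v,w)\in W^2$ put
\[
 a_\xi=\{2n:n\in a_v\}\cup\{2n+1:n\in a_w\},
\]
and define $b_\xi$ in the same way. Thus $a_\xi\cap b_\xi=\emptyset$.

\emph{Step 1. Every colouring of $W^2$ with countably many colours gives the same
colour to some $\xi,\xi'$ for which both $a_\xi\cap b_{\xi'}$ and
$a_{\xi'}\cap b_\xi$ are nonempty.}
For each $v$, apply $(*)$ to the section at $v$. We get $w_v^0,w_v^1\in W$ and
$n_v\in a_{w_v^0}\cap b_{w_v^1}$ such that $(v,w_v^0)$ and $(v,w_v^1)$ have a
common colour $m_v$. By $(*)$ again, there are $v,v'$ with
$(m_v,n_v)=(m_{v'},n_{v'})$ and $a_v\cap b_{v'}\ne\emptyset$. Take
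$\xi=(v,w_v^1)$ and $\xi'=(v',w_{v'}^0)$, and note that
$2n_v+1\in a_{\xi'}\cap b_\xi$.

\emph{Step 2.} Define a graph on $V=W^2\times\omega^\omega$ as follows. Join
$(\xi,g)$ and $(\xi',g')$ if $b_\xi\ne b_{\xi'}$ and, with
$\Delta=\min(b_\xi\triangle b_{\xi'})$, each of $a_\xi\cap b_{\xi'}$ and
$a_{\xi'}\cap b_\xi$ has an element not exceeding $\min\{g(\Delta),g'(\Delta)\}$.
This graph is open. We claim that it is not countably chromatic.

Let $\chi:V\to\omega$. By Baire's theorem, for each $\xi$ there are $m_\xi$ and
$s_\xi\in\omega^{<\omega}$ such that $\{g:\chi(\xi,g)=m_\xi\}$ is dense among the
extensions of $s_\xi$. Apply Step~1 to the colouring
$\xi\mapsto(m_\xi,s_\xi,b_\xi\cap[0,|s_\xi|))$. The resulting $\xi,\xi'$ satisfy
$b_\xi\ne b_{\xi'}$ and $\Delta\ge|s_\xi|$. By density there are $g,g'$ with
$\chi(\xi,g)=\chi(\xi',g')=m_\xi$ and with $g(\Delta),g'(\Delta)$ as large as we
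wish. This gives a monochromatic edge.

\emph{Step 3.} There is a clique $H$ on which the three coordinates lying in
$\omega^\omega$ are bounded by a single $G\in\omega^\omega$, with $|H|=\con$ in
case (i) and $|H|=\aleph_1$ in case (ii). In case (i), take a compact clique given
by Feng's theorem. In case (ii), take a clique of size $\aleph_1$ and shrink it
using $\mathfrak b>\omega_1$. Define
\[
 f:\fin H\to\cJ,\qquad f(F)=\bigcup\{b_v\cup b_w:((v,w),g)\in F\}.
\]
It remains to show that no $c\in\cJ_k$ contains $b_v\cup b_w$ for infinitely many
members of $H$.

Suppose it does so for distinct $(\xi_i,g_i)\in H$, $i<\omega$. The sets
$b_{\xi_i}$ are distinct. Passing to a subsequence, assume that $a_{\xi_i}\to a$
and $b_{\xi_i}\to b$, with $b_{\xi_i}\ne b$ for all $i$. Then $a\cap b=\emptyset$
and $\Delta_i=\min(b_{\xi_i}\triangle b)\to\infty$. Since $\{h(u):u\le G\}$ is
compact, both $\{n:2n\in a\}$ and $\{n:2n+1\in a\}$ belong to $\cI_k$.

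Fix $i$. For large $j$ we have $\min(b_{\xi_i}\triangle b_{\xi_j})=\Delta_i$, so
$a_{\xi_j}\cap b_{\xi_i}$ meets $[0,G(\Delta_i)]$. Letting $j\to\infty$, we find
an element of $a\cap b_{\xi_i}$. It is not in $b$, so it is at least $\Delta_i$.
Therefore $a\cap\bigcup_ib_{\xi_i}$ is infinite, which contradicts
$c\in\cI_k^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graded}]
By Proposition~\ref{tame}, $\cJ$ is not tame. Since $\bJ\preceq\fin\con$, we have
$\fin\con\not\preceq\bJ$. Proposition~\ref{clique}(i) now shows that \IR{} fails
and that every analytic subfamily of $\cJ$ is tame. In particular, $\cJ$ is not
Borel.

Write the coanalytic set $\cJ$ as a union of Borel sets $\cB_\alpha$,
$\alpha<\omega_1$. By Lemma~\ref{dominated}, each $\cB_\alpha$ is dominated by
some $\Phi_\alpha$. Assign to $b\in\cJ$ a pair $(g,\{\alpha\})$ with
$b\sub\Phi_\alpha(g)$. The sets sent below $(g,F)$ lie in
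$\bigcup_{\alpha\in F}\Phi_\alpha(g)$, so $\cJ\preceq\Omega$.

Assume OGA. Then $\fin{\omega_1}\preceq\bJ$ by Proposition~\ref{clique}(ii). If
also $\omega^\omega\preceq\bJ$, then $\bJ\sim\Omega$. Otherwise, apply
Lemma~\ref{LV} to each $\cB_\alpha$. For every $k$ we obtain $\aleph_1$ sets in
$\cJ_k$ such that each $b\in\cJ$ lies in one of them. Hence
$\bJ\preceq\fin{\omega_1}$.
\end{proof}

The lower bound in Theorem~\ref{A} comes from a comparison of coanalytic ranks.

\begin{lem}\label{rank}
If $\cJ$ is a coanalytic non-Borel ideal on a countable set, then
$\cK(\qu)\preceq\cJ\times\omega^\omega\preceq\cJ^\omega$.
\end{lem}
\begin{proof}
The ideal is proper, so $\omega\preceq\cJ$ and the second reduction follows. For
the first, choose Borel maps $K\mapsto S_K$, for $K\in\cK(2^\omega)$, and
$b\mapsto R_b$ into the trees on $\omega$, such that $S_K$ is well-founded exactly
when $K\sub\qu$, and $R_b$ is well-founded exactly when $b\in\cJ$. The set
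\[
 D=\{(K,b):\text{there is a strictly increasing map }S_K\to R_b\}
\]
is analytic. If $(K,b)\in D$ and $b\in\cJ$, then $K\sub\qu$. Since $\cJ$ is not
Borel, the ranks of the trees $R_b$, $b\in\cJ$, are unbounded in $\omega_1$. So
for every $K\in\cK(\qu)$ there is $b\in\cJ$ with $(K,b)\in D$.

Let $(h_0,h_1):\omega^\omega\to D$ be a continuous surjection. For $K\in\cK(\qu)$
choose $u_K$ with $h_0(u_K)=K$ and $h_1(u_K)\in\cJ$, and put
$f(K)=(h_1(u_K),u_K)$. Given $(b,g)\in\cJ\times\omega^\omega$, the set
$C=\{u\le g:h_1(u)\sub b\}$ is compact and $h_0[C]\sub\cK(\qu)$. Thus
$\bigcup_{u\in C}h_0(u)$ is a compact subset of $\qu$, and it contains every $K$
with $f(K)\le(b,g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $\bJ$ from Lemma~\ref{translate}. If $\bJ$ were equivalent to one of the five
posets excluded in Theorem~\ref{graded}, then $\cK(B_X)$ would have one of the
four types, by Lemma~\ref{power} and \eqref{powers}. So \IR{} fails, $\cJ$ is not
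Borel and $\cK(B_X)\sim\cJ\preceq\Omega$. Lemmas~\ref{rank} and~\ref{power} give
$\cK(\qu)\preceq\cJ^\omega\sim\cK(B_X)$, and this reduction is strict by
hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (ii) follows from Theorem~\ref{graded} and Lemma~\ref{translate}. Part (i)
follows from (ii) by Lemma~\ref{power} and \eqref{powers}. The types other than
$\fin{\omega_1}$ and $\Omega$ are realized in \cite{APR}. These two are realized in
Corollary~\ref{fifth} below.
\end{proof}

\section{Unconditional bases}\label{sec:bases}

Let $T=2^{<\omega}$ and $T_s=\{t\in T:s\sqsubseteq t\}$. For $\sigma\in2^\omega$
let $c_\sigma=\{\sigma|n:n<\omega\}$. We call a family
$d=(d_\sigma)_{\sigma\in2^\omega}$ of subsets of $T$ \emph{admissible} if:
\begin{itemize}
\item $\{\sigma:t\in d_\sigma\}$ is coanalytic for every $t\in T$;
\item $E=\{\sigma:d_\sigma\ne\emptyset\}$ has no nonempty perfect subset.
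\end{itemize}
Such a family determines the proper ideal
\[
 \cJ(d)=\{b\sub T:\ \forall\sigma\in2^\omega\ \exists k\ \ b\cap T_{\sigma|k}\sub d_\sigma\}.
\]

\begin{thm}\label{realization}
For every admissible $d$ there is a Banach space $X$ with a boundedly complete
$1$-unconditional basis such that $\AK(B_X)\sim\cJ(d)$ and
$\cK(B_X)\sim\cJ(d)^\omega$.
\end{thm}

Fix $d$ and write $\cJ=\cJ(d)$. We first build a space $Y$ in which every weakly
compact set that is bounded in $\ell^1$ is almost supported by a member of $\cJ$.
We then interpolate, to make every weakly compact set almost bounded in $\ell^1$.

The norm of $Y$ uses a sequence of compact families $\cA_m$. An
\emph{$m$-sequence} is a sequence $(s_k)$ of finite members of $\cA_m$ such that,
for some $\sigma\in2^\omega$, we have $s_k\sub T_{\sigma|k}\setminus d_\sigma$ for
all $k$. Its union belongs to $\cJ^\perp$. The replacement of an analytic family
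by a compact family of sparse subsets has precedents in \cite{Avi,GV}.

\begin{lem}\label{families}
There are compact hereditary families $\cA_m\sub\cJ^\perp$, with
$\cA_0=\{a\sub T:|a|\le1\}$, such that:
\begin{enumerate}
\item[(i)] every $m$-sequence has a subsequence whose union is in $\cA_{m+1}$;
\item[(ii)] every finite member of $\cA_{m+1}$ lies in the union of an
$m$-sequence.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\cA_m$ is given. The $m$-sequences form a nonempty analytic subset of
$(\fin T)^\omega$, where $\fin T$ is discrete. Let $u\mapsto(s^u_k)_k$ map
$\omega^\omega$ continuously onto this set. Let $\cA_{m+1}$ be the closure of the
family of all subsets of the sets
\[
 \bigcup_js^u_{k_j},\qquad\text{where }u\in\omega^\omega,\quad k_0<k_1<\cdots,
 \quad u(j)\le k_j\text{ for all }j.
\]
It is compact and hereditary, and (i) and (ii) are immediate.

Let $a=\lim_ia_i$, where $a_i$ is a subset of such a union, with parameters $u_i$
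and $(k^i_j)_j$. We show that $a\in\cJ^\perp$, using that all nodes of $s^u_k$
have length at least $k$. If $(k^i_j)_i$ is bounded for every $j$, we may assume
that $u_i\to u$. Then $a\sub\bigcup_ks^u_k\in\cJ^\perp$. Otherwise we may assume
that $k^i_l\to\infty$ for some $l$, and that $s^{u_i}_{k^i_j}$ converges for each
$j<l$. Then $a$ is covered by these $l$ limits, which belong to
$\cA_m\sub\cJ^\perp$.
\end{proof}

A set outside $\cJ$ contains the union of a $0$-sequence of singletons. Hence
$\cJ=\cA_1^\perp$, and in particular $\cJ$ is coanalytic.

\begin{lem}\label{tight}
Let $\Lambda$ be a set of positive measures on $T$ such that
\begin{equation}\label{tails}
 \lim_n\ \sup_{\mu\in\Lambda}\mu(\{t\in a:|t|\ge n\})=0
 \qquad\text{for every }a\in\bigcup_m\cA_m .
\end{equation}
Then for all $m$ and $\eps>0$ there is $b\in\cJ$ such that
$\mu(a\setminus b)\le\eps$ for all $\mu\in\Lambda$ and $a\in\cA_m$.
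\end{lem}
\begin{proof}
Put $\nu_m(B)=\sup\{\mu(a\cap B):\mu\in\Lambda,\ a\in\cA_m\}$. This function is
monotone and countably subadditive, and finite sets $a$ suffice in the supremum.
For every $\sigma$ we have
\begin{equation}\label{local}
 \lim_k\nu_m(T_{\sigma|k}\setminus d_\sigma)=0 .
\end{equation}
Otherwise there would be an $m$-sequence $(s_k)$ and $\mu_k\in\Lambda$ with
$\inf_k\mu_k(s_k)>0$, contrary to Lemma~\ref{families}(i) and \eqref{tails}. In
particular, for $\eta>0$ the tree $S(m,\eta)=\{t:\nu_m(T_t)>\eta\}$ has all its
infinite branches in $E$.

\emph{Step 1. For all $m$ and $\eps>0$ there is a tree $R\sub T$ with $[R]\sub E$
and $\nu_m(T\setminus R)\le\eps$.}
For $m=0$ take $R=S(0,\eps)$. Assume the assertion for $m$, and choose trees $R_j$
with $[R_j]\sub E$ and $\nu_m(T\setminus R_j)\le2^{-j-2}\eps$. Let
$S=S(m+1,\eps/2)$ and
\[
 R=S\cup\bigcup_j\{t\in R_j:|t|\ge j,\ t|j\in S\}.
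\]
This is a tree. If $\sigma\in[R]$ and $\sigma|l\notin S$, then all long initial
segments of $\sigma$ lie in $\bigcup_{j<l}R_j$. Thus
$[R]\sub[S]\cup\bigcup_j[R_j]\sub E$.

Let $a\in\cA_{m+1}$ be finite. By Lemma~\ref{families}(ii), $a\sub\bigcup_js_j$,
where $s_j\in\cA_m$ and $s_j\sub T_{\sigma|j}$ for some $\sigma$. Let $l$ be least
with $\sigma|l\notin S$, and put $l=\infty$ if there is none. For $j<l$ we have
$s_j\cap R_j\sub R$. Hence, for $\mu\in\Lambda$,
\[
 \mu(a\setminus R)\le\sum_{j<l}\nu_m(T\setminus R_j)+\nu_{m+1}(T_{\sigma|l})\le\eps,
\]
where the last summand is omitted if $l=\infty$.

\emph{Step 2.} Take a tree $R$ with $[R]\sub E$ and
$\nu_m(T\setminus R)\le\eps/2$. Since $E$ has no perfect subset, the compact set
$[R]$ is countable. By \eqref{local} we can choose $k_\sigma$, for $\sigma\in[R]$,
so that the numbers $\nu_m(T_{\sigma|k_\sigma}\setminus d_\sigma)$ have sum at most
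$\eps/2$. Then
\[
 b=R\setminus\bigcup_{\sigma\in[R]}(T_{\sigma|k_\sigma}\setminus d_\sigma)
\]
belongs to $\cJ$ and satisfies $\nu_m(T\setminus b)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
Let $Y$ be the completion of $c_{00}(T)$ under the norm
\[
 \|y\|_Y=\sup_m\ 2^{-m}\sup_{a\in\cA_m}\sum_{t\in a}|y(t)| .
\]
The unit vectors $e_t$ form a $1$-unconditional basis of $Y$, and
$\|y\|_\infty\le\|y\|_Y\le\|y\|_{\ell^1}$. We apply the interpolation scheme of
\cite{DFJP}, with an $\ell^1$-sum. For $j<\omega$ the formula
\[
 \|x\|_{(j)}=\inf\{2^j\|x-z\|_Y+2^{-j}\|z\|_{\ell^1}:z\in\ell^1(T)\}
\]
defines an equivalent $1$-unconditional norm on $Y$. Put
\[
 X=\Bigl\{x\in Y:\ \|x\|_X:=\sum_j\|x\|_{(j)}<\infty\Bigr\}.
\]
This is the diagonal of the $\ell^1$-sum of the spaces $(Y,\|\cdot\|_{(j)})$, so it
is a Banach space. We have $\|x\|_Y\le\|x\|_X\le2\|x\|_{\ell^1}$.

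\emph{Step 1. The basis.} By dominated convergence, $(e_t)$ is a
$1$-unconditional basis of $X$. Suppose that all finite restrictions of a function
$x:T\to\mathbb R$ have $X$-norm less than $C$. For each $j$, pointwise compactness
of balls of $\ell^1(T)$ gives $z\in\ell^1(T)$ such that all finite restrictions of
$x-z$ have $Y$-norm at most $2^{-j}C$. Hence $x\in Y$, and monotone convergence
gives $\|x\|_X\le C$. So the basis is boundedly complete.

\emph{Step 2. For $b\in\cJ$, the closed absolutely convex hull $W_b$ of
$\{0\}\cup\{e_t:t\in b\}$ is weakly compact in $X$.}
Assume that $b$ is infinite. The set
\[
 \Gamma=\{2^{-m}\theta1_a:\ m<\omega,\ a\in\cA_m,\ \theta\in\{-1,1\}^T\}
\]
is compact in $[-1,1]^T$, and $Y$ embeds isometrically into $C(\Gamma)$ by
evaluation. Since $\cA_m\sub\cJ^\perp$, the bounded sequence $(e_t)_{t\in b}$ tends
to zero pointwise on $\Gamma$, hence weakly in $Y$. By the Hahn--Banach theorem,
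each $f\in B_{X^*}$ is a sum $\sum_jf_j$ with $f_j\in Y^*$ and
$|f_j(e_t)|\le\|e_t\|_{(j)}\le2^{-j}$. So the sequence is weakly null in $X$ too,
and Krein's theorem applies.

\emph{Step 3. For $K\in\cK(B_X)$ and $\eps>0$ there are $b\in\cJ$ and $N<\omega$
with}
\begin{equation}\label{approx}
 K\sub(NW_b\cap B_X)+3\eps B_X .
\end{equation}
Weakly compact subsets of an $\ell^1$-sum have uniformly small tails
\cite[Lemma~7.2(ii)]{KKS}. So there is $n$ with $\sum_{j\ge n}\|x\|_{(j)}<\eps$ for
all $x\in K$. Fix an integer $N\ge2^n\eps$. For $x\in K$ choose $z_x$ with
\[
 \|x-z_x\|_Y\le2^{-n}\eps\qquad\text{and}\qquad\|z_x\|_{\ell^1}\le N .
\]
Replacing $z_x$ by $\operatorname{sign}(x)\min\{|x|,|z_x|\}$, we may assume that
$z_x(t)$ lies between $0$ and $x(t)$ for every $t$.

For $a\in\cA_m$, restriction is a bounded operator $X\to\ell^1(a)$. By Schur's
theorem it sends $K$ to a norm compact set. Hence $\Lambda=\{|z_x|:x\in K\}$
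satisfies \eqref{tails}. Choose $m_0$ with $2^{-m_0}N\le2^{-n}\eps$. Applying
Lemma~\ref{tight} to each $m<m_0$ and taking a union, we obtain $b\in\cJ$ with
\[
 \|z_x1_{T\setminus b}\|_Y\le2^{-n}\eps\qquad(x\in K).
\]
Now $z_x1_b\in NW_b\cap B_X$. The vector $v=x-z_x1_b$ satisfies $|v|\le|x|$ and
$\|v\|_Y\le2^{1-n}\eps$. Therefore
\[
 \|v\|_X\le\sum_{j<n}2^j\|v\|_Y+\sum_{j\ge n}\|x\|_{(j)}\le3\eps .
\]

\emph{Step 4. The reductions.} The sets $NW_b\cap B_X$ increase with $(b,N)$, so
Steps~2 and~3 give $\AK(B_X)\preceq\cJ\times\omega$. Moreover
$\cJ\times\omega\preceq\cJ$, by the map $(b,N)\mapsto b\cup\{t:|t|\le N\}$.

Conversely, send $b\in\cJ$ to $\{0\}\cup\{e_t/2:t\in b\}\in\cK(B_X)$. Given
$K\in\cK(B_X)$, use \eqref{approx} to find $c\in\cJ$ and $N$ with
$K\sub NW_c+\frac18B_X$. If $e_t/2\in K+\frac18B_X$, then $e_t/2$ is within
$\frac14$ of a vector supported by $c$, so $t\in c$. Thus $\cJ\preceq\AK(B_X)$.
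Finally, $\cK(B_X)\sim\cJ^\omega$ by Lemma~\ref{power}.
\end{proof}

\begin{cor}\label{fifth}
If \IR{} fails, then there are separable spaces $X$ and $X'$ with
\[
 \AK(B_X)\sim\fin{\omega_1},\qquad \cK(B_X)\sim\Omega,\qquad\AK(B_{X'})\sim\Omega .
\]
Both $\fin{\omega_1}$ and $\Omega$ are then also types of orthogonals of analytic
families.
\end{cor}
\begin{proof}
Let $E\sub2^\omega$ be an uncountable coanalytic set with no perfect subset, so
that $|E|=\aleph_1$. Put $d_\sigma=c_\sigma$ for $\sigma\in E$, and
$d_\sigma=\emptyset$ otherwise. By compactness of $2^\omega$, the ideal $\cJ(d)$ is
generated by the finite sets and the branches $c_\sigma$, $\sigma\in E$. This is the
ideal of \cite[Theorem~7.12]{APR}. No member contains infinitely many branches, so
$\cJ(d)\sim\fin{\omega_1}$. Theorem~\ref{realization} and \eqref{powers} give $X$.

The space $Z=\ell^2(\ell^1)$ satisfies $\AK(B_Z)\sim\cK(B_Z)\sim\omega^\omega$
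\cite[Example~7.4]{APR}. Let $X'=X\oplus_\infty Z$. The coordinate projections show
that $\cK(B_{X'})\preceq\Omega\times\omega^\omega\sim\Omega$. They also show that
the product of the two lower reductions witnesses $\Omega\preceq\AK(B_{X'})$.

For the last assertion, use $\cJ(d)=\cA_1^\perp$ and the ideal
$(\bigcup_k\cI_k)^\perp$ attached to $X$ in Lemma~\ref{translate}.
\end{proof}

Problem~8.2 of \cite{APR} asks whether $\AK(B_X)\preceq\omega$ or
$\omega^\omega\preceq\AK(B_X)$ always holds, and the separable case was left open.
For separable spaces the answer is positive under \IR, by Theorem~\ref{graded}. If
\IR{} fails and $\mathfrak d>\omega_1$, the space $X$ above is a counterexample, by
a comparison of cofinalities.

\section{Continuum many Tukey types}\label{sec:many}

We now prove Theorem~\ref{C}. Following \cite{AS}, an uncountable set
$W\sub\mathbb R$ is \emph{entangled} if it has the following property for every
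$n\ge1$ and every $I\sub n$. Each uncountable family of pairwise disjoint injective
$n$-tuples from $W$ contains distinct $x,y$ with $\{i:x_i<y_i\}=I$. Such a set has
no perfect subset, since a perfect set contains two disjoint uncountable sets with
a decreasing bijection between them.

Our ideals imitate the compact subsets of a subspace of the Sorgenfrey line. The
use of entangled sets to obtain chain conditions in all finite powers is due to
Todorcevic \cite{To85}. For related work on lattices of compact sets, see Gartside
and Morgan \cite{GMo}.

Give $T\cup2^\omega$ its usual compact metrizable topology, in which nodes are
isolated and the set of extensions of each node is clopen. For
$\sigma\in2^\omega$ and $i<3$ put $\sigma^i(n)=\sigma(3n+i)$. Define a continuous
function
\[
 r:T\cup2^\omega\to[0,1],\qquad
 r(x)=\sum\{2^{-n-1}x(3n):3n\in\operatorname{dom}x\}.
\]

\begin{lem}\label{uniformize}
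Let $W\sub[0,1]$, and let $\lambda:W\to2^\omega$ have a $\mathbf\Sigma^1_2$ graph.
Then there is a coanalytic $E\sub2^\omega$ such that $r$ maps $E$ bijectively onto
$W$ and $\sigma^1=\lambda(r(\sigma))$ for all $\sigma\in E$.
\end{lem}
\begin{proof}
The graph of $\lambda$ is the projection of a coanalytic set
$C\sub[0,1]\times2^\omega\times2^\omega$. By Kond\^o's theorem, the set
$\{(w,\sigma):r(\sigma)=w,\ (w,\sigma^1,\sigma^2)\in C\}$ has a coanalytic
uniformization $U$. Put $E=\{\sigma:(r(\sigma),\sigma)\in U\}$.
\end{proof}

Suppose that $E\sub2^\omega$ is coanalytic, $r$ is injective on $E$, and $r[E]$ is
entangled. Then $E$ has no perfect subset. For a coanalytic $F\sub E$, put
$d_\sigma=\{t\in T:r(t)\le r(\sigma)\}$ if $\sigma\in F$, and $d_\sigma=\emptyset$
otherwise. This family is admissible, and its ideal is
\begin{equation}\label{JF}
 \cJ_F=\{b\sub T:\ \overline b\sub T\cup F\text{ and }r[b]\text{ is well-ordered}\}.
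\end{equation}
Indeed, by compactness and continuity, $r[b]$ contains a strictly decreasing
sequence exactly when $b$ contains a sequence $t_n\to\sigma\in2^\omega$ with
$r(t_n)>r(\sigma)$ for all $n$. Note that $c_\sigma\in\cJ_F$ if and only if
$\sigma\in F$.

\begin{pro}\label{compare}
Let $F,G\sub E$ be uncountable and coanalytic.
\begin{enumerate}
\item[(i)] If $F\sub G$, then $\cJ_F^\omega\preceq\cJ_G^\omega$.
\item[(ii)] If $F\setminus G$ is uncountable, then
$\cJ_F\not\preceq\cJ_G^\omega$.
\end{enumerate}
\end{pro}
\begin{proof}
(i). The map $b\mapsto(b,\overline b)$ from $\cJ_F$ to $\cJ_G\times\cK(T\cup F)$ is
Tukey, because the sets sent below $(c,L)$ lie in $c\cap L$, which belongs to
$\cJ_F$ by \eqref{JF}. The ideal $\cJ_G$ is coanalytic. It is not Borel, since
$G=\{\sigma:c_\sigma\in\cJ_G\}$ is uncountable and has no perfect subset. By
\eqref{fremlin} and Lemma~\ref{rank},
$\cK(T\cup F)\preceq\cK(\qu)\preceq\cJ_G^\omega$. Hence
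$\cJ_F\preceq\cJ_G^\omega$, and (i) follows by taking countable powers.

(ii). Let $f:\cJ_F\to\cJ_G^\omega$ be any map. For $\sigma\in U:=F\setminus G$
write $f(c_\sigma)=(b_j^\sigma)_j$ and
\[
 h(\sigma)=\bigl(r(\sigma),(\overline{b_j^\sigma})_j\bigr)
 \in[0,1]\times\cK(T\cup2^\omega)^\omega .
\]
Fix a metric $\rho$ on this separable space. For $b\in\cJ_G$ and a rational $q>0$
put
\[
 m_q(b)=\sup\bigl(\{0\}\cup(r[b]\cap[0,q])\bigr).
\]
Since $\overline b$ is compact, $m_q(b)\in r[T]\cup r[G]$. Let $(g_i)_{i<\omega}$
enumerate the functions $\sigma\mapsto m_q(b_j^\sigma)$ on $U$, for all $j$ and $q$.

\emph{Claim. There are $\sigma\in U$ and $\sigma_n\in U$ such that, for every $n$,}
\begin{equation}\label{pattern}
 r(\sigma_n)>r(\sigma),\qquad\rho(h(\sigma_n),h(\sigma))<2^{-n},\qquad
 g_i(\sigma_n)\le g_i(\sigma)\quad(i\le n).
\end{equation}
Otherwise, for every $\sigma$ there is $n$ such that \eqref{pattern} has no solution
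$\sigma_n$. A single $n$ works for all $\sigma$ in an uncountable set $U'$.
Shrinking $U'$, we may assume that:
\begin{itemize}
\item $h[U']$ has diameter less than $2^{-n}$;
\item on $U'$, each of $g_0,\dots,g_n$ is either constant, or injective with values
in $r[G]$ (recall that $r[T]$ is countable);
\item any two of these functions agree everywhere or nowhere on $U'$.
\end{itemize}
List the distinct injective ones as $g_{i_1},\dots,g_{i_p}$. The tuples
\[
 (r(\sigma),g_{i_1}(\sigma),\dots,g_{i_p}(\sigma)),\qquad\sigma\in U',
\]
have entries in $r[E]$, and they are injective because $r(\sigma)\notin r[G]$. Each
real occurs in only finitely many of them, so uncountably many are pairwise
disjoint. Since $r[E]$ is entangled, there are $\sigma,\tau\in U'$ with
$r(\tau)>r(\sigma)$ and $g_{i_l}(\tau)<g_{i_l}(\sigma)$ for $1\le l\le p$. Then
$\tau$ solves \eqref{pattern} for $\sigma$ and $n$. This contradiction proves the
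claim.

The image of $\bigcup_nc_{\sigma_n}$ under $r$ has points above $r(\sigma)$ and
arbitrarily close to it. So $\{c_{\sigma_n}:n<\omega\}$ is unbounded in $\cJ_F$. To
see that $f$ is not Tukey, we show that $b_j=\bigcup_nb_j^{\sigma_n}$ belongs to
$\cJ_G$ for every $j$.

Since $h(\sigma_n)\to h(\sigma)$, the set
$\overline{b_j^\sigma}\cup\bigcup_n\overline{b_j^{\sigma_n}}$ is compact. Hence
$\overline{b_j}\sub T\cup G$. Suppose that $t_l\in b_j$ and that $r(t_l)$ decreases
strictly to $\alpha$. Each $b_j^{\sigma_n}$ contains only finitely many $t_l$, so
$t_l\in b_j^{\sigma_{n_l}}$ with $n_l\to\infty$. As $r[b_j^\sigma]$ is
well-ordered, it misses $(\alpha,q]$ for some rational $q>\alpha$. For all large $l$
we get
\[
 m_q(b_j^\sigma)\le\alpha<r(t_l)\le m_q(b_j^{\sigma_{n_l}}),
\]
contrary to \eqref{pattern}. Thus $r[b_j]$ is well-ordered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
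We may take entangled sets inside $[0,1]$. By Theorem~\ref{realization} and
Proposition~\ref{compare}, it suffices to find $E$ as above and uncountable
coanalytic sets $F_p\sub E$ such that $F_p\sub F_q$ when $p\le q$, and
$F_p\setminus F_q$ is uncountable when $p\not\le q$.

(i). Let $W$ be a $\mathbf\Sigma^1_2$ entangled set, and obtain $E$ from
Lemma~\ref{uniformize} with a constant $\lambda$. Choose pairwise disjoint intervals
$I_*,I_0,I_1,\dots$, each meeting $W$ in an uncountable set. For $p\sub\omega$ put
\[
 F_p=\Bigl\{\sigma\in E:\ r(\sigma)\in I_*\cup\bigcup_{n\in p}I_n\Bigr\}.
\]

(ii). Assume $V=L$, and let $W$ be a coanalytic entangled set \cite{CLN}. A set of
reals is $\mathbf\Sigma^1_2$ exactly when it is $\Sigma_1$-definable with parameters
over $HC=L_{\omega_1}$ \cite[Chapter~25]{Jech}. Let $(w_\alpha)_{\alpha<\omega_1}$
and $(y_\alpha)_{\alpha<\omega_1}$ be the $<_L$-increasing enumerations of $W$ and
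$2^\omega$. Both sets are $\Delta_1$ over $L_{\omega_1}$, so both enumerations are
$\Sigma_1$. Hence $\lambda(w_\alpha)=(y_\alpha)^0$ has a $\mathbf\Sigma^1_2$ graph.
It takes every value in $2^\omega$ uncountably often.

Take $E$ from Lemma~\ref{uniformize}, and for $A\sub\omega$ put
\[
 F_A=\{\sigma\in E:\ \sigma^1\setminus A\text{ is finite}\}.
\]
If $A\setminus B$ is finite, then $F_A\sub F_B$. Otherwise $F_A\setminus F_B$
contains the uncountable set $\{\sigma\in E:\sigma^1=A\}$. This proves the assertion
for $\mathcal P(\omega)/\mathrm{fin}$. By Parovi\v cenko's theorem \cite{Par}, every
Boolean algebra of size at most $\aleph_1$ embeds into
$\mathcal P(\omega)/\mathrm{fin}$. Hence so does every partial order of size at most
$\aleph_1=\con$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
By Theorem~\ref{A}, \IR{} implies \FT. If both \IR{} and CH fail, then \FT{} fails by
Corollary~\ref{fifth} and Lemma~\ref{distinct}.

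OGA holds in a ccc extension $V_1$ of $L$; see \cite{Vel}. There CH and \IR{} fail,
so Theorem~\ref{B} and Lemma~\ref{distinct} give (ii).

Let $V_2$ be obtained from $V_1$ by collapsing $\con$ to $\omega_1$ with countable
conditions. No reals are added, so the two models have the same orthogonals of
analytic families. The Tukey maps provided by Theorem~\ref{B}(ii) in $V_1$ remain
Tukey in $V_2$. In $V_2$, the posets $\fin{\omega_1}$, $\Omega$ and
$\fin{\con^{V_1}}$ are all equivalent to $\fin\con$. Every $\cK(B_X)$ with $X$
separable is equivalent to such an orthogonal by Lemma~\ref{translate}, and it is not
equivalent to $\omega$ by Lemma~\ref{power}. Thus $V_2$ satisfies (i).

Statement (iii) holds in $L$ by Theorem~\ref{C}. For (iv), add Cohen reals to $L$.
The coanalytic entangled set $W$ of $L$ has no perfect subset, so by Shoenfield
absoluteness and the Mansfield--Solovay theorem its code defines the same set in the
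extension. The set also remains entangled. Indeed, suppose that a condition forces
$(\dot x_\alpha)_{\alpha<\omega_1}$ to be pairwise disjoint injective tuples from $W$
omitting some pattern. For each $\alpha$, extend the condition to decide
$\dot x_\alpha$. Uncountably many of these extensions are pairwise compatible, and the
corresponding tuples are pairwise disjoint. Two of them realize the pattern in $L$, a
contradiction. Now Theorem~\ref{C}(i) applies.
\end{proof}

\section{Open problems}\label{sec:problems}

Corollary~\ref{D} identifies the exact hypothesis for \FT{} only when CH fails. We
have not found one in the remaining case.

\begin{problem}
Under CH, is \FT{} equivalent to a natural fragment of OGA for coanalytic sets?
\end{problem}

\begin{problem}
Can the number of Tukey types of the lattices $\cK(B_X)$, $X$ separable, be
different from $4$, $5$ and $\con$?
\end{problem}

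The last question has a positive answer under \IR{} and under OGA, by the
classifications above.

\begin{problem}
Is it provable in ZFC that for every analytic family $\cI$ there is a separable
Banach space $X$ with $\AK(B_X)\sim\cI^\perp$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Avi} A. Avil\'es, \emph{Weakly countably determined spaces of high
complexity}, Studia Math. 185 (2008), 291--303.

\bibitem{APR} A. Avil\'es, G. Plebanek and J. Rodr\'iguez, \emph{Tukey
classification of some ideals on $\omega$ and the lattices of weakly compact sets in
Banach spaces}, Adv. Math. 310 (2017), 696--758; arXiv:1406.5526.

\bibitem{AT} A. Avil\'es and S. Todorcevic, \emph{Multiple gaps}, Fund. Math. 213
(2011), 15--42.

\bibitem{AS} U. Avraham and S. Shelah, \emph{Martin's axiom does not imply that every
two $\aleph_1$-dense sets of reals are isomorphic}, Israel J. Math. 38 (1981),
161--176.

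\bibitem{CLN} R. Carroy, M. Levine and L. Notaro, \emph{Some questions on entangled
linear orders}, arXiv:2507.17503.

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski,
\emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem{Feng} Q. Feng, \emph{Homogeneity for open partitions of pairs of reals},
Trans. Amer. Math. Soc. 339 (1993), 659--684.

\bibitem{Fre} D. H. Fremlin, \emph{Families of compact sets and Tukey's ordering},
Atti Sem. Mat. Fis. Univ. Modena 39 (1991), 29--50.

\bibitem{GM} P. Gartside and A. Mamatelashvili, \emph{Tukey order, calibres and the
rationals}, arXiv:1606.06493.

\bibitem{GMo} P. Gartside and J. Morgan, \emph{Calibres, compacta and diagonals},
Fund. Math. 232 (2016), 1--19.

\bibitem{GV} J. Greb\'ik and Z. Vidny\'anszky, \emph{Tall $F_\sigma$ subideals of tall
analytic ideals}, Proc. Amer. Math. Soc. 151 (2023), 4043--4046.

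\bibitem{Jech} T. Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{KKS} M. Ka\v cena, O. F. K. Kalenda and J. Spurn\'y, \emph{Quantitative
Dunford--Pettis property}, Adv. Math. 234 (2013), 488--527.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LV} A. Louveau and B. Veli\v ckovi\'c, \emph{Analytic ideals and cofinal
types}, Ann. Pure Appl. Logic 99 (1999), 171--195.

\bibitem{Par} I. I. Parovi\v cenko, \emph{On a universal bicompactum of weight
$\aleph$}, Dokl. Akad. Nauk SSSR 150 (1963), 36--39.

\bibitem{Rod} J. Rodr\'iguez, \emph{Open problems in Banach spaces and measure
theory}, arXiv:1607.07787.

\bibitem{TZ} F. D. Tall and L. Zdomskyy, \emph{Completely Baire spaces, Menger spaces,
and projective sets}, arXiv:1803.03458.

\bibitem{To85} S. Todorcevic, \emph{Remarks on chain conditions in products},
Compositio Math. 55 (1985), 295--302.

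\bibitem{To89} S. Todorcevic, \emph{Partition problems in topology}, Contemp. Math.
84, Amer. Math. Soc., 1989.

\bibitem{To96} S. Todorcevic, \emph{Analytic gaps}, Fund. Math. 150 (1996), 55--66.

\bibitem{Vel} B. Veli\v ckovi\'c, \emph{Applications of the open coloring axiom}, in:
Set theory of the continuum, Springer, 1992, 137--154.

\end{thebibliography}

\end{document}
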